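# Specialization of modules is exact: a proof by one division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nhi and Trung proved that almost every substitution $u\mapsto\alpha$ preserves a given exact sequence of finitely generated $k(u)[x]$-modules. We prove this from a single lifting lemma, obtained by cancelling leading terms. The only theorem the proof quotes is Hilbert's basis theorem. It uses no acyclicity criterion, resolutions, flatness or generic freeness. We then deduce their theorems on Tor, Ext, annihilators and dimension.

## 1. The theorem and its known proofs

Let $k$ be an infinite field and $K$ an extension field. Let $u=(u_1,\dots,u_m)$ and $x=(x_1,\dots,x_n)$ be indeterminates. For $\alpha\in K^m$ put
$$R=k(u)[x],\qquad R_\alpha=k(\alpha)[x].$$
All $R$-modules below are finitely generated.

A statement holds *for almost all $\alpha$* if there is a nonzero $f\in k[u]$ such that it holds whenever $f(\alpha)\neq0$. The exceptions then lie on a proper subvariety of $K^m$. Finitely many such statements hold simultaneously for almost all $\alpha$.

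A matrix $\phi$ over $R$ can be evaluated at almost all $\alpha$, giving a matrix $\phi_\alpha$ over $R_\alpha$. Given a presentation
$$R^s\xrightarrow{\ \phi\ }R^r\xrightarrow{\ \pi_L\ }L\longrightarrow0,\tag{1}$$
Nhi and Trung [NT] define $L_\alpha=\operatorname{Coker}\phi_\alpha$. To specialize a homomorphism $v:L\to M$, they choose a matrix $v_0$ with $\pi_Mv_0=v\pi_L$, and let $v_\alpha:L_\alpha\to M_\alpha$ be the map induced by $(v_0)_\alpha$.

**Theorem (Nhi–Trung).** *Let $L\xrightarrow{v}M\xrightarrow{w}N$ be an exact sequence of finitely generated $R$-modules, with arbitrarily chosen presentations. Then $L_\alpha\xrightarrow{v_\alpha}M_\alpha\xrightarrow{w_\alpha}N_\alpha$ is exact for almost all $\alpha$.*

Applied at each position of a sequence, this gives both main exactness theorems of [NT]: Theorem 2.4 on short exact sequences and Theorem 1.5 on finite free complexes.

### Known proofs

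The original proof first treats free complexes. It uses the Buchsbaum–Eisenbud criterion [BE] and earlier theorems of Krull and Trung on the generators and heights of specialized ideals. It passes to general modules by Hilbert's syzygy theorem, the horseshoe construction and homotopy arguments. Chardin, Cid-Ruiz and Simis [CCS, §2] prove a graded generalization over Noetherian base rings, using spectral sequences.

The simplest earlier route I know is the standard argument by Grothendieck's generic freeness lemma [G, 6.9.2], used for example in [AH]. One constructs an exact model of the sequence over $k[u,1/f][x]$, makes the relevant modules free over $k[u,1/f]$, and changes base. Generic freeness has a short Gröbner basis proof, due to Vasconcelos [V] for quotient rings and given for modules by Cid-Ruiz and Smirnov [CS, §2]. Blechschmidt [Bl] gives a direct constructive proof, and Chen and Hochster [CH] derive it from a filtration theorem.

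### What is new

The contribution is the proof. We work inside the given $R$-modules and establish one inclusion,
$$w(M)\cap\mathfrak aN^\circ\subseteq w(\mathfrak aM^\circ),$$
for an arbitrary homomorphism $w$ and every coefficient ideal $\mathfrak a$. Here ${}^\circ$ denotes the elements with no pole at $\alpha$. The case $\mathfrak a=(1)$ replaces the construction of an exact model. The case of the maximal ideal at $\alpha$ replaces generic freeness and base change. Section 4 compares the two arguments step by step.

The underlying device is classical: division by monic polynomials creates no new denominators. See [V] and [ABPR, Lemma 3.2], and [Bo, §2.3] for an analogue with norm estimates in Tate algebras. Lifting relations from a fibre is also a familiar idea from the theory of flatness. No result from these sources is assumed.

## 2. The proof

### Step 1. Elements without a pole

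For a given $\alpha$, put
$$D=\{p/q : p,q\in k[u],\ q(\alpha)\ne0\}\subseteq k(u).$$
Evaluation at $\alpha$ maps $D$ onto $k(\alpha)$. Call its kernel $\mathfrak p$, so that $D[x]/\mathfrak pD[x]=R_\alpha$.

For a module $L$ with a chosen surjection $\pi_L:R^r\to L$, put
$$L^\circ=\pi_L(D[x]^r)\subseteq L,\qquad \overline L=L^\circ/\mathfrak pL^\circ .$$
Any given element of $L$ lies in $L^\circ$ for almost all $\alpha$, since a preimage in $R^r$ involves only finitely many denominators.

Apply this to the images of the generators of $L$ under a homomorphism $v:L\to M$. For almost all $\alpha$ we get $v(L^\circ)\subseteq M^\circ$, so $v$ induces an $R_\alpha$-linear map $\overline v:\overline L\to\overline M$. This construction respects sums and composition.

For $R^r$ we take $\pi$ to be the identity. Then $\overline{R^r}=R_\alpha^r$, and $\overline\phi=\phi_\alpha$ for a matrix $\phi$.

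### Step 2. The lifting lemma

Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $R^r$. Order the monomials $x^b\varepsilon_j$ lexicographically by $(|b|,b_1,\dots,b_n,j)$. This is a well-ordering, preserved under multiplication by monomials in $x$. For $g\neq0$, let $\operatorname{lm}(g)$ be its largest monomial. Call $g$ *monic* if that monomial has coefficient $1$.

Every submodule $U\subseteq R^r$ contains monic elements $g_1,\dots,g_t$ such that
$$\text{for each }0\ne g\in U,\quad \operatorname{lm}(g)=x^b\operatorname{lm}(g_i)\ \text{ for some }b,i.\tag{2}$$
Indeed, by Hilbert's basis theorem, the submodule generated by all the $\operatorname{lm}(g)$ is generated by finitely many of them. Every monomial in it is a multiple of one of these. The corresponding elements of $U$ can be made monic because $k(u)$ is a field.

**Lemma.** *Let $w:M\to N$ be a homomorphism. For almost all $\alpha$, every ideal $\mathfrak a$ of $D$ satisfies*
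$$w(M)\cap\mathfrak aN^\circ\subseteq w(\mathfrak aM^\circ).$$

*Proof.* Write $\pi=\pi_N:R^r\to N$ and $U=\pi^{-1}(w(M))$. Choose monic $g_i\in U$ as in (2), and $z_i\in M$ with $w(z_i)=\pi(g_i)$. These finitely many choices do not involve $\alpha$. So for almost all $\alpha$ we have $g_i\in D[x]^r$ and $z_i\in M^\circ$ for all $i$. Fix such an $\alpha$.

An element of $w(M)\cap\mathfrak aN^\circ$ has the form $\pi(g)$, where $g\in U$ has all its coefficients in $\mathfrak a$. We show that $\pi(g)\in w(\mathfrak aM^\circ)$ by induction on $\operatorname{lm}(g)$, the case $g=0$ being trivial.

By (2), the leading term of $g$ is $cx^b\operatorname{lm}(g_i)$ with $c\in\mathfrak a$. Then $g'=g-cx^bg_i$ lies in $U$, has coefficients in $\mathfrak a$, and is zero or has a smaller leading monomial. Hence
$$\pi(g)=\pi(g')+w(cx^bz_i)\in w(\mathfrak aM^\circ).\qquad\square$$

### Step 3. Exactness

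Let $L\xrightarrow{v}M\xrightarrow{w}N$ be exact. For almost all $\alpha$, the maps $\overline v,\overline w$ are defined and the Lemma holds for both $v$ and $w$. Clearly $\overline w\,\overline v=0$.

Let $z\in M^\circ$ represent an element of $\operatorname{Ker}\overline w$, so that $w(z)\in\mathfrak pN^\circ$. The Lemma for $w$ with $\mathfrak a=\mathfrak p$ gives $z'\in\mathfrak pM^\circ$ with $w(z')=w(z)$. The Lemma for $v$ with $\mathfrak a=D$ then gives
$$z-z'\in\operatorname{Ker}w\cap M^\circ=v(L)\cap M^\circ\subseteq v(L^\circ).$$
So the class of $z$ lies in $\operatorname{Im}\overline v$. Thus $\overline L\to\overline M\to\overline N$ is exact.

### Step 4. Agreement with the definition in [NT]

Apply Step 3 to the presentation (1). For almost all $\alpha$, the map $\overline{\pi_L}:R_\alpha^r\to\overline L$ has kernel $\operatorname{Im}\phi_\alpha$. It is onto by the definition of $L^\circ$, so it identifies $L_\alpha$ with $\overline L$.

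The equation $\pi_Mv_0=v\pi_L$ gives $\overline{\pi_M}\,(v_0)_\alpha=\overline v\;\overline{\pi_L}$. So this identification takes $v_\alpha$ to $\overline v$, whichever lift $v_0$ is chosen. Step 3 is therefore the assertion of the Theorem. $\blacksquare$

### Remarks

**Independence of the presentation.** Given two presentations of $L$, apply Step 1 to the identity map in both directions. For almost all $\alpha$, the two subsets $L^\circ$ are equal. Hence the two specializations are canonically isomorphic, with no homotopy argument needed.

**Other coefficient rings.** The exceptional polynomial $f$ does not depend on $K$. The proof also works unchanged when $k[u]$ is replaced by any integral domain $A$, Noetherian or not. One takes $R=\operatorname{Frac}(A)[x]$, lets $\alpha$ be a homomorphism from $A$ to a field, and replaces $k(\alpha)$ by the fraction field of $\alpha(A)$.

**An example.** Over $R=k(u)[x]$ with $m=n=1$, take $v(1)=(x+u,-x)$ and $w(a,b)=ax+b(x+u)$. The sequence $R\to R^2\to R$ is exact. In the Lemma for $w$ we can take $g_1=1$ and $z_1=(-1/u,1/u)$, while $v$ needs no denominators. So Step 3 excludes only $\alpha=0$. Exactness does fail there, since $(1,-1)$ is in the specialized kernel but is not a multiple of $(x,-x)$.

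## 3. Homology, Tor, Ext and dimension

We now derive the remaining theorems of [NT], namely Theorems 3.4, 4.2 and 4.3. We identify $L_\alpha$ with $\overline L$ throughout.

Let $I\subseteq R$ be an ideal. For almost all $\alpha$, the Theorem embeds $I_\alpha$ in $R_\alpha$, and the Lemma for the inclusion gives $I^\circ=I\cap D[x]$. So $I_\alpha$ is the image of $I\cap D[x]$ under evaluation. Clearing denominators shows that it is generated by the $h(\alpha,x)$ with $h\in I\cap k[u,x]$. This is Krull's specialization of $I$.

This section uses two textbook facts about a polynomial ring $S$ in finitely many variables over a field.

* Every finitely generated $S$-module has a finite resolution by free modules of finite rank [E, Corollary 19.8].
* For a monomial order refining total degree, $\dim S/I$ depends only on the set of leading monomials of $I$. It is the degree of growth in $d$ of the number of other monomials of degree at most $d$ [CLO, Chapter 9, §3].

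**Corollary.** *Let $L,M$ be $R$-modules and let $C$ be a bounded complex of $R$-modules. For almost all $\alpha$, and simultaneously for all $i$:*

1. $H_i(C)_\alpha\cong H_i(C_\alpha)$.
2. $\operatorname{Tor}^R_i(L,M)_\alpha\cong\operatorname{Tor}^{R_\alpha}_i(L_\alpha,M_\alpha)$ *and* $\operatorname{Ext}_R^i(L,M)_\alpha\cong\operatorname{Ext}_{R_\alpha}^i(L_\alpha,M_\alpha)$.
3. $(\operatorname{Ann}L)_\alpha=\operatorname{Ann}L_\alpha$.
4. $\dim L_\alpha=\dim L$, *and $L_\alpha=0$ if and only if $L=0$.*

*Proof.* (1) Let $d_i$ be the differentials and put $Z=\operatorname{Ker}d_i$. Apply the Theorem to
$$0\to Z\to C_i\to C_{i-1},\qquad C_{i+1}\to Z\to H_i(C)\to0 .$$
The first sequence identifies $Z_\alpha$ with $\operatorname{Ker}(d_i)_\alpha$. The second identifies $H_i(C)_\alpha$ with the quotient of that kernel by $\operatorname{Im}(d_{i+1})_\alpha$. Only finitely many $i$ impose a condition on $\alpha$.

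(2) Let $F$ be a finite free resolution of $L$. By the Theorem, $F_\alpha$ is a free resolution of $L_\alpha$.

The terms of $F\otimes M$ and $\operatorname{Hom}(F,M)$ are finite direct sums of copies of $M$. Give them the generators coming from $M$, so that $(M^b)^\circ=(M^\circ)^b$. The differentials act by the matrices of $F$ or their transposes. Therefore
$$(F\otimes_RM)_\alpha=F_\alpha\otimes_{R_\alpha}M_\alpha,\qquad \operatorname{Hom}_R(F,M)_\alpha=\operatorname{Hom}_{R_\alpha}(F_\alpha,M_\alpha).$$
Now apply (1).

(3) Let $e_1,\dots,e_r$ be the chosen generators of $L$. Specialize the exact sequence
$$0\to\operatorname{Ann}L\to R\to L^r,\qquad 1\mapsto(e_1,\dots,e_r).$$
The classes of the $e_j$ generate $L_\alpha$, so the specialized map $R_\alpha\to L_\alpha^r$ has kernel $\operatorname{Ann}L_\alpha$.

(4) Put $I=\operatorname{Ann}L$. By (3), it suffices to show that $I$ and $I_\alpha$ have the same leading monomials. This is known (see [K]), and we include the argument.

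Choose monic $g_i\in I$ as in (2) of Step 2. For almost all $\alpha$ they lie in $D[x]$, and being monic they keep their leading monomials under evaluation. So every leading monomial of $I$ is one of $I_\alpha$.

Conversely, let $0\ne h\in I_\alpha$. Choose a preimage $g\in I\cap D[x]$ with least leading monomial, and write its leading term as $cx^b\operatorname{lm}(g_i)$. If $c\in\mathfrak p$, then $g-cx^bg_i$ is a preimage with smaller leading monomial, a contradiction. Thus $c(\alpha)\ne0$ and $\operatorname{lm}(h)=\operatorname{lm}(g)$. $\square$

Parts (2) and (4) also give the invariance of grade and projective dimension, through the standard formulas
$$\operatorname{grade}(I,L)=\inf\{i:\operatorname{Ext}^i_R(R/I,L)\ne0\},\qquad \operatorname{pd}L=\sup\{i:\operatorname{Ext}^i_R(L,R)\neq0\}.$$

## 4. Comparison with the generic freeness proof

Generic freeness contains the main difficulty of the Theorem, so a comparison must count its proof. Using the Gröbner basis proof of [V, CS], the two arguments for a short exact sequence compare as follows.

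| Through generic freeness | Here |
|---|---|
| Extend the modules and maps to a complex over $k[u,1/f][x]$. | Take spans of generators (Step 1). |
| Show that its homology is finitely generated and $k[u]$-torsion, and enlarge $f$ to kill it. | No separate argument: this is the case $\mathfrak a=D$ of the Lemma. |
| Choose a Gröbner basis over the coefficient ring and invert its leading coefficients. | Choose monic elements over the field $k(u)$. |
| Reduce arbitrary elements to normal form, to show that the standard monomials span the quotient. | Cancel leading terms inside $U$, where no remainder occurs. |
| Show that the standard monomials are independent, so the quotient is free. | Not needed. |
| Split the sequence over the coefficient ring, or use vanishing of $\operatorname{Tor}_1$, and change base. | Subtract $z'$ from $z$ (Step 3). |
| Identify the result with the definition in [NT]. | Step 4. |

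Both proofs rest on the finiteness statement (2) of Step 2. The earlier route uses it to construct a basis of a quotient module, and needs separate arguments before and after that construction. Here one induction produces the required lifts directly.

## References

[ABPR] J. Abbott, A. M. Bigatti, E. Palezzato, L. Robbiano, *Computing and using minimal polynomials*, arXiv:1702.07262.

[AH] T. Ananyan, M. Hochster, *Small subalgebras of polynomial rings and Stillman's conjecture*, arXiv:1610.09268.

[BE] D. A. Buchsbaum, D. Eisenbud, *What makes a complex exact?*, J. Algebra 25 (1973), 259–268.

[Bl] I. Blechschmidt, *An elementary and constructive proof of Grothendieck's generic freeness lemma*, arXiv:1807.01231.

[Bo] S. Bosch, *Lectures on Formal and Rigid Geometry*, Lecture Notes in Math. 2105, Springer, 2014.

[CCS] M. Chardin, Y. Cid-Ruiz, A. Simis, *Generic freeness of local cohomology and graded specialization*, arXiv:2002.12053.

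[CH] Y. Chen, M. Hochster, *Filtration theorems, Hilbert functions, and generic freeness*, arXiv:2610.41200.

[CLO] D. Cox, J. Little, D. O'Shea, *Ideals, Varieties, and Algorithms*, 4th ed., Springer, 2015.

[CS] Y. Cid-Ruiz, I. Smirnov, *Effective generic freeness and applications to local cohomology*, arXiv:2302.08196.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[G] A. Grothendieck, *Éléments de géométrie algébrique IV, seconde partie*, Publ. Math. IHÉS 24 (1965).

[K] M. Kalkbrener, *On the stability of Gröbner bases under specializations*, J. Symbolic Comput. 24 (1997), 51–58.

[NT] D. V. Nhi, N. V. Trung, *Specialization of modules*, Comm. Algebra 27 (1999), 2959–2978; arXiv:math/0210175.

[V] W. V. Vasconcelos, *Flatness testing and torsionfree morphisms*, J. Pure Appl. Algebra 122 (1997), 313–321.
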